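# Scalar Electrodynamics in the Randall–Sundrum Model: a Massive Graviton with Any Number of Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the tree amplitude for $\phi\phi^\star\to G+n\gamma$, with $G$ a massive Kaluza–Klein graviton, as a sum of on-shell gauge theory amplitudes with two extra gauge bosons. The formula holds for all $n$, masses and polarizations. We prove it for any number of scalar and fermion lines on the brane, and extend it to gauge and scalar fields in the bulk of an arbitrary warped interval. For $n=1$ we give the total cross-section in closed form.

## 1. Introduction

The Randall–Sundrum (RS) model [1] derives the weak scale from the warping of a fifth dimension. In conformal coordinates its metric is

$$
ds^2=a(z)^2\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),\qquad z_0\le z\le z_1, \tag{1.1}
$$

with $a\propto 1/z$. The visible brane sits at $z_1$, where we set $a=1$. A Kaluza–Klein (KK) graviton of mass $m$ replaces $\eta_{\mu\nu}$ by $\eta_{\mu\nu}+2\psi(z)h_{\mu\nu}(x)/\Lambda$. Here $h_{\mu\nu}$ is transverse and traceless, and

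$$
-a^{-3}(a^3\psi')'=m^2\psi,\qquad \psi'(z_0)=\psi'(z_1)=0,\qquad \psi(z_1)=1. \tag{1.2}
$$

Its interaction with brane fields is $-h^{\mu\nu}T_{\mu\nu}/\Lambda$. For strong warping the masses are proportional to the zeros of $J_1$, and $\Lambda$ is a TeV scale common to all massive modes [2].

Ghezelbash, Kaviani and Parvizi [3] studied $\phi\phi^\star\to G\gamma$ in this model and plotted its total cross-section for one choice of parameters. The corresponding process is known for massless [4] and massive [5] fermions. With more photons, a worldline master formula is available for a single scalar line [7].

For a massless graviton, much more structure is known. The four-point amplitude factorizes into a Compton amplitude and a kinematic factor [6]. At any multiplicity the graviton can be traded for a gluon [8], also in the presence of massive quarks and scalars [9], or for a collinear pair of gluons [10].

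The results closest to ours are the disk relations of Stieberger and Taylor with unrelated left- and right-moving momenta [11], and the expansions of double-trace Einstein–Yang–Mills amplitudes [12,13]. A gluon pair of opposite helicities in a separate colour trace acts as an off-shell graviton. The case of our formula with only gluons on the brane is therefore implicit in these works, and we do not claim it as new. In warped space, a double copy for KK amplitudes has been constructed exactly at three points, and at leading order in energy for more legs [14].

In this paper we obtain the following results, at tree level and to first order in $1/\Lambda$.

1. Eq. (2.6) reduces every amplitude with one massive graviton to gauge theory amplitudes, for arbitrary matter masses, any number of matter lines, and arbitrary Yukawa and scalar couplings. It includes $\phi\phi^\star\to G+n\gamma$ for all $n$.
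2. Eq. (3.3) does the same for bulk gauge and scalar fields, with any warp factor and any external KK levels. To our knowledge it is the first relation between KK graviton and KK gauge amplitudes in warped space that is exact in energy at every multiplicity.
3. Eq. (4.8) gives the cross-section of [3] in closed form and corrects its high-energy behaviour.

## 2. Amplitude for $\phi\phi^\star\to G+n\gamma$

We start from a $U(N_c)$ gauge theory on the brane, with $D_\mu=\partial_\mu-i[A_\mu,\,\cdot\,]$ and unbroken gauge symmetry. It may contain any number of adjoint scalars and fermions, with arbitrary masses, any single-trace polynomial potential and any single-trace Yukawa couplings. All momenta are incoming in Sections 2 and 3.

Tree amplitudes are generated by classical solutions [15]. Take the solution whose linear part is a sum of plane waves $1,\dots,N-1$ with colour matrices $T_i$. For a word $w=i_1\cdots i_t$, put $P_w=p_{i_1}+\dots+p_{i_t}$. The current $X_w$ is the coefficient of $T_{i_1}\cdots T_{i_t}e^{-iP_w\cdot x}$ in the solution.

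The colour-ordered amplitude $A(1,\dots,N)$ is minus the residue of $X_{1\cdots N-1}$ on the mass shell of leg $N$, contracted with the wave function of that leg. Solving to first order in a graviton wave defines, in the same way, the amplitude $\mathcal M(1,\dots,N)$ with one additional graviton.

Scalar electrodynamics is contained in the theory with one adjoint scalar of mass $m_\phi$. Give the scalar leg 1 the matrix unit $E_{12}$ as its colour, and give each photon the colour $-eE_{22}$. To first order in leg 1, the field equations become the Maxwell equation and the charged Klein–Gordon equation. Only words beginning with leg 1 contribute to the scalar, so

$$
\mathcal M_{\phi\phi^\star G+n\gamma}=(-e)^n\sum_{\pi\in S_n}\mathcal M(\phi,\gamma_{\pi(1)},\dots,\gamma_{\pi(n)},\phi^\star). \tag{2.1}
$$

Let the graviton have momentum $k$, with $k^2=m^2>0$. In its rest frame choose an orthonormal triad $\hat e_1,\hat e_2,\hat n$, and define

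$$
v=\tfrac1{\sqrt2}(0,\hat e_1+i\hat e_2),\qquad \ell=\tfrac12k^0(1,\hat n). \tag{2.2}
$$

These vectors satisfy

$$
v^2=\ell^2=v\cdot k=v\cdot\ell=0,\qquad 2k\cdot\ell=m^2. \tag{2.3}
$$

The polarization $v_\mu v_\nu$ is the normalized state with spin 2 along $\hat n$. As $\hat n$ varies, these states span all five polarizations. Schur's lemma gives

$$
\sum_{G\ \rm pol.}|\mathcal M|^2=5\int\frac{d\Omega_{\hat n}}{4\pi}\,|\mathcal M(v)|^2, \tag{2.4}
$$

so it is enough to find $\mathcal M(v)$.

Introduce two on-shell gauge bosons $L$ and $R$, with

$$
k_L=\ell,\qquad k_R=k-\ell,\qquad \epsilon_L=\epsilon_R=v. \tag{2.5}
$$

They have opposite helicities and are not collinear. Our first result is

$$
\boxed{\;\mathcal M(1,\dots,N)=\frac1\Lambda\sum_{1\le l\le l'\le N-1}(k_L\cdot P_{1\cdots l})\;A(1,\dots,l,L,l+1,\dots,l',R,l'+1,\dots,N).\;} \tag{2.6}
$$

We prove it for generic momenta, meaning that no internal line is on shell and $v\cdot P_w\neq0$ for each nonempty word in the legs $1,\dots,N-1$. Both sides are rational functions, so the identity then holds wherever they are defined.

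### The recursion

Write $\partial_-=v\cdot\partial$ and $P^+=v\cdot P$. The graviton and the pair $L,R$ are represented by the backgrounds

$$
g^{\mu\nu}=\eta^{\mu\nu}+Hv^\mu v^\nu,\qquad H=-\frac2\Lambda f e^{-ik\cdot x},
$$

$$
A_\mu=v_\mu B,\qquad B=T_Le^{-ik_L\cdot x}+T_Rfe^{-ik_R\cdot x}. \tag{2.7}
$$

In this section $f=1$; we keep it for use in Section 3. Both $H$ and $B$ are annihilated by $\partial_-$, and $v_\mu B$ is an exact solution of the Yang–Mills equations.

We use the gauge $v\cdot A=0$ and eliminate the constrained fields, as in light-front quantization [16]. The Appendix shows that the remaining fields $X$ obey

$$
(\Box+\mathsf M^2)X-2i[B,\partial_-X]+H\partial_-^2X+\mathcal N(X)=0. \tag{2.8}
$$

Here $\mathsf M^2$ is the squared mass matrix, and the nonlinear term $\mathcal N$ contains neither $B$ nor $H$. The Appendix also shows that each vertex $V$ of $\mathcal N$ satisfies

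$$
\sum_{b=1}^tP_b^+\,V(P_1,\dots,P_b+k_L,\dots,P_t)=\Big(\sum_{b=1}^tP_b^+\Big)V(P_1,\dots,P_t). \tag{2.9}
$$

Put $\Delta(P)=P^2-\mathsf M^2$. We call the legs $1,\dots,N-1$ ordinary. For a word $u$ that may also contain $L$ and $R$, eq. (2.8) with $H=0$ gives

$$
\Delta(P_u)X_u=\sum_{u=u_1\cdots u_t}V\,X_{u_1}\cdots X_{u_t}+2P_u^+\left(c_{\rm last}X_{u\setminus{\rm last}}-c_{\rm first}X_{u\setminus{\rm first}}\right). \tag{2.10}
$$

The sum runs over $t\ge2$, and every $u_b$ contains an ordinary leg. The factor $c$ is $1$ if the removed letter is $L$, $f$ if it is $R$, and zero otherwise.

For a word $w$ of ordinary legs, let $G_w$ be the current of first order in $H$, with $B=0$. It obeys

$$
\Delta(P_w+k)G_w=\sum_{w=w_1\cdots w_t}\sum_bV\,X_{w_1}\cdots G_{w_b}\cdots X_{w_t}+\frac2\Lambda f\,(P_w^+)^2X_w. \tag{2.11}
$$

We will construct a sum of gauge currents that obeys this same recursion.

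In the steps below, $w',w'',w'''$ may be empty, and each induction is on the length of $w$. We repeatedly use one observation. Inserting a letter into $w$ and then cutting the result as in (2.10) is equivalent to first cutting $w=w_1\cdots w_t$ and then inserting the letter anywhere in one of the $w_b$.

### Step 1: unweighted insertions vanish

Define

$$
S^L_w=\sum_{w=w'w''}X_{w'Lw''},\qquad S^R_w=\sum_{w=w'w''}X_{w'Rw''},\qquad S^{LR}_w=\sum_{w=w'w''w'''}X_{w'Lw''Rw'''}.
$$

Sum (2.10) over the insertions. Each vertex term then contains an $S$ of a shorter word, and vanishes by induction. For $S^L_w$ and $S^R_w$, the two end terms cancel. For $S^{LR}_w$ they equal $2P_w^+(fS^L_w-S^R_w)=0$. Hence

$$
S^L_w=S^R_w=S^{LR}_w=0. \tag{2.12}
$$

These are the usual decoupling identities [17].

### Step 2: the weighted insertion of $L$

Define

$$
Y_w=\sum_{w=w'w''}(k_L\cdot P_{w'})\,X_{w'Lw''}.
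$$

When $L$ lies in $w_b$, the part of the weight due to $w_1,\dots,w_{b-1}$ multiplies $S^L_{w_b}=0$. A word beginning with $L$ has weight zero. Therefore

$$
\Delta(P_w+k_L)Y_w=\sum_{w=w_1\cdots w_t}\sum_bV\,X_{w_1}\cdots Y_{w_b}\cdots X_{w_t}+2P_w^+(k_L\cdot P_w)X_w.
$$

Suppose that $Y_{w_b}=P_{w_b}^+X_{w_b}$ for all shorter words. By (2.9), the vertex terms add up to $P_w^+\Delta(P_w)X_w$. This is also true for a single leg, where both expressions vanish. Since $k_L^2=0$, we have $\Delta(P_w+k_L)=\Delta(P_w)+2k_L\cdot P_w$. It follows that

$$
Y_w=P_w^+X_w. \tag{2.13}
$$

This is an off-shell form of the mechanism behind radiation zeros and the fundamental Bern–Carrasco–Johansson relation [18].

### Step 3: the insertion of $R$

Define

$$
Z_w=\sum_{w=w'w''w'''}(k_L\cdot P_{w'})\,X_{w'Lw''Rw'''}.
$$

Consider the vertex terms in its recursion.

- If $L$ and $R$ lie in different subwords, the weight does not depend on the position of $R$ within its subword. The term contains an $S^R$ and vanishes.
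- If both lie in $w_b$, their sum is $Z_{w_b}$ plus a multiple of $S^{LR}_{w_b}=0$.

Among the end terms, words beginning with $L$ have weight zero, and words ending in $R$ give $2P_w^+fY_w$. Using (2.13), we obtain

$$
\Delta(P_w+k)Z_w=\sum_{w=w_1\cdots w_t}\sum_bV\,X_{w_1}\cdots Z_{w_b}\cdots X_{w_t}+2f\,(P_w^+)^2X_w. \tag{2.14}
$$

Comparison with (2.11) gives, by induction,

$$
G_w=Z_w/\Lambda. \tag{2.15}
$$

Now take $w=1\cdots(N-1)$ and extract the residue on the mass shell of leg $N$. The residues of the constrained fields are the same linear functions of those of $X$ on both sides. This proves (2.6).

As a check of the normalization, take two scalars. The recursion gives $A(1,L,R,2)=-2(v\cdot p_1)^2/(k_L\cdot p_1)$. Eq. (2.6) then gives $\mathcal M=-2(v\cdot p_1)^2/\Lambda$, which is the matrix element of $-h^{\mu\nu}T_{\mu\nu}/\Lambda$.

## 3. Fields in the bulk

Now let the gauge field and any number of adjoint scalars propagate in the metric (1.1), with an arbitrary smooth positive $a(z)$. They are minimally coupled, and the scalars may have any single-trace polynomial potential. At each end of the interval we impose $A_z=\partial_zA_\mu=0$, and $\partial_z\phi=b\phi$ with an arbitrary real constant $b$ for each scalar. The external legs may be any KK modes of these fields.

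The gauge modes satisfy

$$
-a^{-1}(af_j')'=M_j^2f_j,\qquad f_j'(z_0)=f_j'(z_1)=0,\qquad f_0=1,\quad M_0=0. \tag{3.1}
$$

In a warped space, their masses and profiles differ from those of the gravitons (1.2). We assume that $m\neq M_j$ for all $j$, and define

$$
C_j=\frac{\int dz\,a\,\psi f_j}{\int dz\,a\,f_j^2},\qquad k_L^{(j)}=\Big(1-\frac{M_j^2}{m^2}\Big)\ell,\qquad k_R^{(j)}=k-k_L^{(j)}. \tag{3.2}
$$

By (2.3), $(k_L^{(j)})^2=0$ and $(k_R^{(j)})^2=M_j^2$, and both momenta are orthogonal to $v$.

Let $L$ be the zero mode with wave function $v_\mu$ and momentum $k_L^{(j)}$. Let $R_j$ be the KK gauge boson with wave function $v_\mu f_j(z)$ and momentum $k_R^{(j)}$. Both are on shell. For generic momenta, our second result is

$$
\boxed{\;\mathcal M(1,\dots,N)=\frac1\Lambda\sum_{j=0}^\infty C_j\sum_{1\le l\le l'\le N-1}\big(k_L^{(j)}\cdot P_{1\cdots l}\big)\,A(1,\dots,l,L,l+1,\dots,l',R_j,l'+1,\dots,N).\;} \tag{3.3}
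$$

The amplitudes on the right are those of the five-dimensional gauge theory without dynamical gravity, with all KK levels on internal lines. The sum over $j$ converges absolutely.

To prove this, let $\mathcal M[f]$ be the amplitude of first order in the perturbation $H$ of (2.7), with an arbitrary profile $f(z)$. The graviton amplitude is $\mathcal M[\psi]$.

The Appendix establishes (2.8) and (2.9) in five dimensions as well. The currents are now functions of $z$, $\mathsf M^2$ is a Sturm–Liouville operator, and each vertex contains at most one $\partial_z$. For $f=f_j$ and the momenta (3.2), $v_\mu B$ is again an exact solution.

Steps 1–3 require $L$ to be massless and independent of $z$. They use nothing about the mass or profile of $R$. They therefore show that $\Lambda\mathcal M[f_j]$ equals the inner sum in (3.3).

It remains to sum over $j$. The profile enters (2.11) without derivatives and multiplies a smooth function. Away from its poles, $\Delta^{-1}$ is a bounded map from $L^2$ to the Sobolev space $H^2$. Each vertex, with its other entries fixed and smooth, is a bounded map from $H^2$ to $L^2$. The final residue is an integral against the mode function of leg $N$.

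Since the recursion has finitely many steps, $\mathcal M[f]$ is a bounded linear functional on $L^2(a\,dz)$. The $f_j$ form an orthogonal basis of that space, and $\psi=\sum_jC_jf_j$. Hence $\mathcal M[\psi]=\sum_jC_j\mathcal M[f_j]$, which is (3.3). The sequences $C_j\|f_j\|$ and $\mathcal M[f_j]/\|f_j\|$ are both square summable, so the convergence is absolute.

## 4. Differential cross-section for $\phi\phi^\star\to G+n\gamma$

We return to fields on the brane. The scalars now have incoming momenta $p_1,p_2$, and the photons and graviton have outgoing momenta $q_i,k$. With $s=(p_1+p_2)^2$, $\eta=4m_\phi^2/s$ and $\beta=\sqrt{1-\eta}$,

$$
d\sigma=\frac{1}{2s\beta\,n!}\sum_{\rm pol.}|\mathcal M|^2\,d\Phi_{n+1}, \tag{4.1}
$$

where $d\Phi_{n+1}$ is the invariant phase space. Eqs. (2.1), (2.4) and (2.6) determine the integrand for every $n$. We evaluate it explicitly in two cases.

### Photons of equal helicity and massless scalars

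The gauge amplitudes in (2.6) are then maximally helicity violating (MHV). Choose $R$ to have the helicity opposite to that of the photons. Up to a phase common to all orderings, the known formula [19] is

$$
A=2^{(n+2)/2}\,\frac{\langle1R\rangle^2\langle NR\rangle^2}{\langle12\rangle\cdots\langle N1\rangle},
$$

where the denominator runs cyclically over all $n+4$ legs, including $L$ and $R$.

The Schouten identity sums the positions of $R$ between $L$ and $N$ to the factor $\langle LN\rangle/(\langle LR\rangle\langle RN\rangle)$. With all momenta incoming, the weighted positions of $L$ give

$$
\sum_{i<N}2k_L\cdot p_i\,\frac{\langle iN\rangle}{\langle iL\rangle\langle LN\rangle}=\sum_{i<N}\frac{[Li]\langle iN\rangle}{\langle LN\rangle}=-\frac{[LR]\langle RN\rangle}{\langle LN\rangle}.
$$

The product of these factors is the phase $-[LR]/\langle LR\rangle$. We thus recover the known form of the MHV stress-tensor form factor [20]. The permutation sum in (2.1) exponentiates into one eikonal factor per photon, and gives

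$$
|\mathcal M(v)|^2=\frac{(2e^2)^n}{\Lambda^2}\,\frac{(2p_1\cdot k_R)^2(2p_2\cdot k_R)^2\,s^{n-2}}{\prod_i4(p_1\cdot q_i)(p_2\cdot q_i)}.
$$

The average (2.4) follows from

$$
5\left\langle(1-\hat n\cdot\hat n_1)^2(1-\hat n\cdot\hat n_2)^2\right\rangle=\tfrac13(26+20c+2c^2),\qquad c=\hat n_1\cdot\hat n_2,
$$

where $\hat n_{1,2}$ are the directions of the scalars in the graviton rest frame. With $Q=4(p_1\cdot k)(p_2\cdot k)$ we have $c=1-2m^2s/Q$, and so

$$
\sum_{G\ \rm pol.}|\mathcal M|^2=\frac{(2e^2)^n}{\Lambda^2}\,\frac{\left(Q^2-Qm^2s+\frac16m^4s^2\right)s^{n-2}}{\prod_{i=1}^n4(p_1\cdot q_i)(p_2\cdot q_i)}. \tag{4.2}
$$

### One photon and arbitrary masses

Here we use the Feynman diagrams directly, which also provides an independent check of (2.6). The graviton interaction is

$$
\mathcal L_I=H\left[(v\cdot D\phi)^\star(v\cdot D\phi)-\tfrac12v^\mu v^\nu F_{\mu\lambda}F_\nu{}^\lambda\right],
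$$

where the star does not act on $v$. Put $P=p_1+p_2$ and $J=p_1-p_2$. The amplitude is $\mathcal M=-(2e/\Lambda)\sum_{b=1}^4\mathcal M_b$, with

$$
\mathcal M_1=(v\cdot\epsilon)(v\cdot J),\qquad 
\mathcal M_2=(v\cdot p_2)^2\frac{\epsilon\cdot p_1}{p_1\cdot q},\qquad 
\mathcal M_3=-(v\cdot p_1)^2\frac{\epsilon\cdot p_2}{p_2\cdot q},
$$

$$
\mathcal M_4=-\frac1s\big[(v\cdot P)J-(v\cdot J)P\big]\cdot\big[(v\cdot q)\epsilon-(v\cdot\epsilon)q\big]. \tag{4.3}
$$

These are the contact term, the two scalar exchanges and the photon exchange. Their sum vanishes for $\epsilon=q$.

Let $\theta$ be the angle between $\vec p_1$ and $\vec q$ in the centre-of-mass frame, and define

$$
r=m^2/s,\qquad \delta=1-r,\qquad U=1-\beta^2\cos^2\theta. \tag{4.4}
$$

The polarization sum, carried out in the Appendix, is $\sum|\mathcal M|^2=4e^2sS/\Lambda^2$, where

$$
S=r\beta^2+\beta^2\sin^2\theta\left[\frac{\delta^2}{4}-\frac{\eta}{2U}+\frac{2(r-\eta)^2}{3\delta^2U^2}\right]. \tag{4.5}
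$$

For $m_\phi=0$ this becomes $W+r+r^2/(6W)$, with $W=\frac14\delta^2\sin^2\theta$. On the other hand, setting $n=1$ in (4.2) gives $Q=s^2(r+W)$. Adding the two photon helicities then reproduces the same expression, including its normalization.

With $\alpha=e^2/4\pi$, the differential cross-section is

$$
\frac{d\sigma}{d\cos\theta}=\frac{\alpha\,\delta}{2\beta\Lambda^2}\,S. \tag{4.6}
$$

For the angular integration we need

$$
\int_{-1}^1\frac{d\cos\theta}{U}=2\lambda,\qquad \int_{-1}^1\frac{d\cos\theta}{U^2}=\frac1\eta+\lambda,\qquad \lambda=\frac1{2\beta}\ln\frac{1+\beta}{1-\beta}. \tag{4.7}
$$

Using $\beta^2\sin^2\theta=U-\eta$, we find

$$
\boxed{\;\sigma(s,m)=\frac{\alpha\,\delta}{2\beta\Lambda^2}\left\{\beta^2\Big(2r+\frac{\delta^2}{3}\Big)-\eta+\eta^2\lambda+\frac{2(r-\eta)^2}{3\delta^2}\big[(1+\beta^2)\lambda-1\big]\right\}.\;} \tag{4.8}
$$

If the photon energy must exceed $\omega_0$, the total cross-section is the sum of (4.8) over the massive modes with $m^2<s-2\omega_0\sqrt s$. As usual, the tree approximation requires energies below the cutoff of the model.

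Ref. [3] reports that the contribution of each mode keeps growing with energy, and attributes this to non-renormalizability. Eq. (4.8) instead gives

$$
\sigma(s,m)\longrightarrow\frac{\alpha}{6\Lambda^2}\qquad (s\gg m^2,\ m_\phi^2). \tag{4.9}
$$

All inverse powers of $m$ cancel, as they do for fermions [5]. The graviton coupling in [3] is normalized differently by a factor of 2, which does not affect this disagreement.

The peaks found in [3] correspond to the threshold behaviour

$$
\sigma(s,m)\simeq\frac{\alpha\beta^3}{3\Lambda^2}\big[(1+\beta^2)\lambda-1\big]\frac{m^2}{s-m^2}\qquad (s\to m^2,\ m>2m_\phi). \tag{4.10}
$$

It comes from the last term of (4.5), which is the eikonal factor multiplied by the squared amplitude for $\phi\phi^\star\to G$. Each peak is therefore a soft-photon singularity, and the cut $\omega_0$ makes it finite.

## Appendix

### A. Derivation of (2.8) and (2.9)

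Complete $v$ to a complex basis $v,u,e_1,e_2$, with $u^2=0$, $u\cdot v=1$, and $e_i$ orthonormal, spacelike and orthogonal to $u,v$. Let $\partial_+=u\cdot\partial$, so that $\Box=2\partial_+\partial_--\partial_i\partial_i$. In this part we absorb a factor $-i$ into the bosonic fields, so that $D=\partial+[A,\,\cdot\,]$.

**Bosons.** With sums over scalar flavours understood, the bulk equations are

$$
D^\mu F_{\mu\nu}-a^{-1}D_z(aF_{z\nu})+a^2[\phi,D_\nu\phi]=0,\qquad D^\mu F_{\mu z}+a^2[\phi,D_z\phi]=0,
$$

$$
D^\mu D_\mu\phi-a^{-3}D_z(a^3D_z\phi)+a^2\,\mathcal V'(\phi)=0, \tag{A.1}
$$

where $\mathcal V$ is the potential, including masses. For the brane theory, set $a=1$ and omit $A_z$ and $\partial_z$.

The gauge $A_-=0$ can be reached order by order. Indeed, $P^+\ne0$ for every word containing an ordinary leg, and the background already satisfies the gauge condition. Define

$$
\rho_\mu=[A_i,\partial_\mu A_i]+[A_z,\partial_\mu A_z]+a^2[\phi,\partial_\mu\phi].
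$$

The first equation of (A.1), contracted with $v$, is a constraint. Its solution is

$$
A_+=-iB+\partial_-^{-1}\big(\partial_iA_i+a^{-1}\partial_z(aA_z)\big)+\partial_-^{-2}\rho_-. \tag{A.2}
$$

If only $B$ is present, all commutators in (A.1) vanish. The equations then reduce to $\Box B-a^{-1}\partial_z(a\partial_zB)=0$, which the backgrounds of Sections 2 and 3 satisfy.

In the equations for $X=(A_j,A_z,\phi)$, the field $A_+$ appears only through

$$
2[A_+,\partial_-X]+[\partial_-A_+,X]
$$

and through $-\partial_j\partial_-A_+$ or $-\partial_z\partial_-A_+$. Since $\partial_-B=0$, the background contributes exactly $-2i[B,\partial_-X]$.

After substituting (A.2), the linear terms are $(\Box+\mathsf M^2)X$. For $A_j$, $A_z$ and $\phi$ respectively,

$$
\mathsf M^2=-a^{-1}\partial_za\,\partial_z,\qquad -\partial_za^{-1}\partial_za,\qquad -a^{-3}\partial_za^3\partial_z+a^2m_\phi^2.
$$

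No nonlinear term contains $\partial_+$, and none contains more than one $\partial_z$. The only nonlinear terms containing a transverse derivative are

$$
2[\partial_-^{-1}\partial_iA_i,\partial_-X]-2[A_i,\partial_iX] \tag{A.3}
$$

and, in the equation for $A_j$, also

$$
\rho_j-\partial_j\partial_-^{-1}\rho_-. \tag{A.4}
$$

Each contains one $\partial_i$. Both (A.3) and (A.4) are invariant under $\partial_i\to\partial_i+\zeta_i\partial_-$ for constant $\zeta_i$.

**The graviton.** The perturbation $Hv^\mu v^\nu$ leaves the determinant of the metric unchanged, because $v^2=0$. Since $\partial_-H=0$, it adds $H\partial_-^2\phi$ to the scalar equation.

To the gauge equation with free index $M$ it adds $H\partial_-F_{-M}$, together with terms proportional to $v_M$. The latter drop out of the constraint and of the equations for $A_j$ and $A_z$. As $F_{--}=0$, the constraint is unchanged. The other equations acquire $H\partial_-^2A_j$ and $H\partial_-^2A_z$. This proves (2.8) for bosons.

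**Fermions on the brane.** Write $\hat v=\gamma\cdot v$ and $\hat u=\gamma\cdot u$. The Dirac operator is $\hat vD_++\hat u\partial_--\gamma_iD_i$. Take $\chi=\hat v\Psi$ as the independent field, so that

$$
\Psi=\tfrac12\hat u\chi+\tfrac12\hat v\hat u\Psi.
$$

Multiplying the Dirac equation by $\hat v$ expresses the second term through $\chi$, using at most one $\partial_i$ and no $D_+$. The remaining projection, multiplied by $2\partial_-$, has the form $2\partial_-D_+\chi+\dots=0$. Its only term with two transverse derivatives is the linear term $-\partial_i\partial_i\chi$.

The source $\bar\Psi\hat v\Psi$ in the constraint involves only $\chi$. The other bilinears that occur are $\bar\Psi\Gamma\Psi$ with $\Gamma=1,\gamma_5,\gamma_j$. They contain the dependent part of at most one spinor, because $\hat v\Gamma\hat v=0$. Thus $\mathcal N$ still has no $\partial_+$ and at most one $\partial_i$ in each term, and $B$ enters only through $D_+$.

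For the graviton use the frame $e_c{}^\mu=\delta_c^\mu+\frac12Hv_cv^\mu$. Its divergence and the totally antisymmetric part of its spin connection both vanish. The Dirac operator therefore changes only by $\partial_+\to\partial_++\frac12H\partial_-$, and the gauge current only by a multiple of $v^\mu$. This gives (2.8) with fermions.

The Lorentz transformations that fix $v$ and act as $\partial_i\to\partial_i+\zeta_i\partial_-$ preserve the gauge condition. They also preserve $\Box$ and the components $A_i,\phi,\chi$. The term $\mathcal N$ contains no $\partial_+$, and the fields $X$ are unconstrained on a light front. Lorentz covariance therefore requires $\mathcal N$ itself to be invariant, as (A.3) and (A.4) show explicitly for bosons.

**The vertex identity.** In all cases a vertex has the form

$$
V=V_0+\sum_bV_b^iP_{b\,i},
$$

where $V_0$ and $V_b^i$ depend on momenta only through the components $P_c^+$. Invariance under $P_{b\,i}\to P_{b\,i}+\zeta_iP_b^+$ means that $\sum_bV_b^iP_b^+=0$. Since $k_L^+=0$, the two sides of (2.9) differ by $k_{L\,i}\sum_bV_b^iP_b^+$, which vanishes.

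### B. Polarization sum for $\phi\phi^\star\to G\gamma$

Take the photon along the 3-axis and $\vec p_1$ in the 1–3 plane. Put $\beta_\perp=\beta\sin\theta$ and $\beta_\parallel=\beta\cos\theta$. Let $v_i$ be the spatial components of $v$ in the graviton rest frame, reached by a boost along the 3-axis. Then

$$
p_{1,2}\cdot q=\frac{s\delta}4(1\mp\beta_\parallel),\qquad v\cdot P=v\cdot q=-\frac{\sqrt s\,\delta}{2\sqrt r}v_3,\qquad v\cdot J=-\sqrt s\Big(\beta_\perp v_1+\frac{1+r}{2\sqrt r}\beta_\parallel v_3\Big).
$$

Define $K=\frac12(1+r)\beta_\perp v_1+\sqrt r\,\beta_\parallel v_3$. For a photon polarized along the 2-axis or the 1-axis, (4.3) gives respectively

$$
\frac1{\sqrt s}\sum_b\mathcal M_b=v_2K,\qquad 
\frac1{\sqrt s}\sum_b\mathcal M_b=v_1K-\beta_\perp\left[\frac{(\beta_\perp v_1+\sqrt r\,\beta_\parallel v_3)^2}{\delta U}+\frac\delta4v_3^2\right]. \tag{B.1}
$$

For an amplitude $t_{ij}v_iv_j$ with $t$ real and symmetric, the sum over the five graviton polarizations is ${\rm tr}\,t^2-\frac13({\rm tr}\,t)^2$. The nonzero entries in the first case are

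$$
t_{12}=\tfrac14(1+r)\beta_\perp,\qquad t_{23}=\tfrac12\sqrt r\,\beta_\parallel.
$$

In the second case they are

$$
t_{11}=\beta_\perp\Big(\frac{1+r}2-\frac{\beta_\perp^2}{\delta U}\Big),\qquad t_{13}=\sqrt r\,\beta_\parallel\Big(\frac12-\frac{\beta_\perp^2}{\delta U}\Big),\qquad t_{33}=-\beta_\perp\Big(\frac{r\beta_\parallel^2}{\delta U}+\frac\delta4\Big).
$$

Substituting $\beta_\perp^2=U-\eta$ and $\beta_\parallel^2=1-U$, the two sums become

$$
2t_{12}^2+2t_{23}^2=\frac{\delta^2U}8+\frac r2-\frac\eta2\Big(r+\frac{\delta^2}4\Big),
$$

$$
\tfrac23\big(t_{11}^2+t_{33}^2-t_{11}t_{33}\big)+2t_{13}^2=\frac{\delta^2U}8+\frac r2-\frac\eta2\Big(1+r+\frac{\delta^2}4\Big)+\frac{\eta^2}{2U}+\frac{2(r-\eta)^2(U-\eta)}{3\delta^2U^2}.
$$

Adding them gives (4.5).
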